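\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{Exotic Stein manifolds from a shear of the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Akbulut's theorem that infinitely many simply connected Stein $4$-manifolds with $b_2=3$ share a boundary and are mutually exotic relative to it. We reglue $T^2\times B^2$ by a shear of $T^3$ which preserves a contact form and a trivialization of the contact planes. The resulting manifolds $M_n$, $n\geq 0$, fill one contact manifold, and $c_1(M_n)$ has divisibility $2n$. By a theorem of Lisca and Mati\'c, no two of them are diffeomorphic rel boundary. The proof needs no handle diagram, elliptic surface or genus estimate, and it works for every $b_2\geq 2$. One further paragraph shows that infinitely many of the $M_n$ are absolutely exotic.
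\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A torus surgery cuts a copy of $T^2\times B^2$ out of a $4$-manifold and puts it back by a diffeomorphism of $T^3$. The surgeries in this note are the log transforms of multiplicity one whose gluing maps act on $H_1(T^2\times\partial B^2)$ by the shears
\[
\left(\begin{array}{ccc} 1&0&n\\ 0&1&0\\ 0&0&1\end{array}\right).
\]
We use them to reprove the main theorem of Akbulut \cite[Theorem 1]{a}: some closed $3$-manifold bounds infinitely many simply connected Stein manifolds with $b_2=3$ which are pairwise \emph{exotic rel boundary}. This means that the identity of the boundary extends to a homeomorphism between any two of them, but not to a diffeomorphism. Throughout, Stein manifolds are compact, with boundary, and of real dimension four.

The proof in \cite{a} develops a handle picture of the Dolgachev surfaces $E(1)_{p,q}$, finds submanifolds $M_{p,q}$ of their blow-ups, puts these in Legendrian position, and appeals to the exoticness of the Dolgachev surfaces. The simplest later proof known to us, and the closest to ours, is that of Akbulut and Yasui \cite{ay}, written for $b_2=2$. They draw a family of log transforms, convert the pictures to Legendrian diagrams depending on the parameter, and read off intersection matrices and rotation numbers. They then find a homology class that diffeomorphisms preserve up to sign, and show that its minimal genus tends to infinity.

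Our construction is a version of the one in \cite[Section 4]{ay}. There the gluing maps are taken to be contactomorphisms, by a theorem of Eliashberg and Polterovich \cite{ep}, in order to show that examples already known to be exotic fill one contact manifold. (These regluings are Luttinger surgeries; see also \cite{we}.) The simplification comes from two observations.
\begin{enumerate}
\item The gluing maps, once written down, visibly preserve a trivialization of the contact planes. So the rotation numbers do not depend on $n$, and no diagram is needed to find $c_1$.
\item The common contact boundary can be used to \emph{prove} exoticness. By a uniqueness theorem of Lisca and Mati\'c \cite{lm}, it forces a diffeomorphism rel boundary to preserve $c_1$. This replaces the genus argument, and it distinguishes every two members of the family, with no passage to a subsequence.
\end{enumerate}

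The proof quotes three general theorems, each stated where it is used: Eliashberg's on Stein handles, Freedman's classification, and that of Lisca and Mati\'c. The first two underlie \cite{a} and \cite{ay} as well. The third is our gauge-theoretic input, in place of the invariants of Dolgachev surfaces or the adjunction inequality. We do not claim that our examples coincide with the $M_{p,q}$.

\section{The operation $M_0\mapsto M_n$}

Give $\C^2/2\pi\Z^2\cong(\C^*)^2$ the coordinates $(x+is,\,y+it)$, with $x,y$ taken mod $2\pi$. The function $s^2+t^2$ is proper and strictly plurisubharmonic, so
\[
N=\{s^2+t^2\leq 1\}=T^2\times B^2
\]
is Stein. On $\partial N=T^3$ write $(s,t)=(\cos\theta,\sin\theta)$. The complex tangencies form the contact structure $\xi=\ker\alpha$, spanned by $\partial_\theta$ and $w$, where
\[
\alpha=\cos\theta\,dx+\sin\theta\,dy,\qquad
w=\sin\theta\,\partial_x-\cos\theta\,\partial_y .
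\]
The \emph{rotation number} $r(K)$ of an oriented Legendrian knot $K\subset T^3$ will be the winding number in $\xi$ of its tangent vector relative to $w$. For $n\in\Z$ put
\[
\varphi_n(x,y,\theta)=
\bigl(x+n(\theta-\sin\theta\cos\theta),\ y-n\sin^2\theta,\ \theta\bigr).
\]
This is a diffeomorphism of $T^3$ with inverse $\varphi_{-n}$, and
\[
\varphi_n^*\alpha-\alpha
=n\,(\cos\theta\cdot 2\sin^2\theta-\sin\theta\cdot 2\sin\theta\cos\theta)\,d\theta=0 .
\]
It is a translation on each torus $\theta=\mathrm{const}$, so it preserves $w$ too. Hence $\varphi_n$ \emph{takes Legendrian knots to Legendrian knots, preserving contact framings and rotation numbers.}

\smallskip

The three coordinate circles
\[
A_0=\{(x,0,\pi/2)\},\qquad B=\{(0,y,\pi)\},\qquad C=\{(\pi,\pi,\theta)\}
\]
are disjoint, and their tangent vectors are $w$, $w$ and $\partial_\theta$. So they are Legendrian with rotation number zero. Let $A$ be $A_0$ with two small positive stabilizations (zigzags), each of which raises $r$ by one. Fix $k\geq 0$; Akbulut's theorem will be the case $k=1$. Let $U_1,\dots,U_k$ be standard Legendrian unknots in disjoint Darboux balls missing $A\cup B\cup C$. The link $L=A\cup B\cup C\cup U_1\cup\dots\cup U_k$ has
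\begin{equation}\label{rot}
r(A)=2,\qquad r(B)=r(C)=r(U_j)=0 .
\end{equation}

For $n\geq 0$, let $M_n$ be $N$ with $2$-handles attached along $\varphi_n(L)$, each with framing one less than the contact framing. Equivalently,
\[
M_n=N\cup_{\varphi_n}V,
\]
where $V$ is the fixed cobordism obtained from $T^3\times[0,1]$ by attaching such handles along $L\times\{1\}$. Thus all the $M_n$ have the same oriented boundary $Y$, the upper end of $V$. We apply Eliashberg's theorem (\cite{e}; see also \cite{w} and \cite[Theorem 1.3]{g}).

\begin{quote}
\textbf{(E)} \emph{Attach $2$-handles to a Stein manifold along a Legendrian link, with framings one less than the contact framings. Then the Stein structure extends over the handles, with totally real cores. Up to isotopy, the contact structure on the new boundary is given by Legendrian surgery, so it depends only on the old contact boundary and the link.}
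\end{quote}

\noindent So $M_n$ has a Stein structure $J_n$. Since $\varphi_n$ identifies $(T^3,\alpha,L)$ with $(T^3,\alpha,\varphi_n(L))$, all the $J_n$ induce the same oriented contact structure $\eta$ on $Y$, up to isotopy.

\smallskip

The usual formula for the Chern class (cf.\ \cite[Proposition 2.3]{g}) holds here in the following form.

\begin{quote}
$(*)$ \emph{$c_1(J_n)$ is the image of the class in $H^2(M_n,N)$ whose value on the handle attached along $\varphi_n(K)$ is $r(K)$, for each component $K$ of $L$.}
\end{quote}

\noindent To check this, trivialize the line bundle $\Lambda^2_{\C}TM_n$ over $N$ by $i\,\partial_x\wedge\partial_y$. Along $\partial N$ this section equals $w\wedge\nu$, where $\nu=i(\cos\theta\,\partial_x+\sin\theta\,\partial_y)$ is the outward normal. The core $D$ of a handle is totally real, so an oriented frame of $TD$ trivializes the same bundle over $D$. Along $\partial D$ this second trivialization is homotopic to $\tau\wedge\nu$, where $\tau$ is the tangent vector of $\varphi_n(K)$. Orient $D$ so that $\partial D=-\varphi_n(K)$. The obstruction to extending the first trivialization over $D$ is then the winding number of $\tau$ relative to $w$, which is $r(\varphi_n(K))=r(K)$.

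\section{An infinite family of exotic Stein manifolds}

The first infinite families of simply connected exotic Stein manifolds, due to Akhmedov, Etnyre, Mark and Smith \cite{aems}, have large second Betti number. The small examples of \cite{a} and \cite{ay} came next, and Yasui \cite{y1} generalized them by means of Lefschetz fibrations. Smaller examples have since appeared. Nakamura \cite{n} reaches $b_2=1$ by torus surgeries on knot traces. Teng \cite{t} puts a Stein structure on one of Gompf's infinite order corks, and Akbulut, Akhmedov, Park and Y{\i}ld{\i}z \cite{aapy} use that cork to obtain contractible exotic fillings. None of these results is used below. We compare the $M_n$ in three steps.

\medskip

\noindent\emph{Homology and Chern class.} In $\pi_1(N)=\Z^2$ the attaching circles $\varphi_n(A)$, $\varphi_n(B)$, $\varphi_n(C)$, $\varphi_n(U_j)$ represent
\[
(1,0),\qquad (0,1),\qquad (n,0),\qquad (0,0).
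\]
The first two generate, so $M_n$ is simply connected. Let $a,b,c,u_j$ be the corresponding cores, which form a basis of $H_2(M_n,N)$. In the exact sequence
\[
0\to H_2(N)\to H_2(M_n)\to H_2(M_n,N)\to H_1(N)
\]
the kernel of the last map has basis $c-na,\ u_1,\dots,u_k$. Hence $H_2(M_n)$ is free of rank $k+2$, with a basis consisting of $T=[T^2\times 0]$, a lift $S$ of $c-na$, and lifts of the $u_j$. By \eqref{rot} and $(*)$,
\[
\langle c_1(J_n),S\rangle=r(C)-n\,r(A)=-2n,
\]
and $c_1(J_n)$ vanishes on the other basis elements. Therefore
\begin{equation}\label{div}
\langle c_1(J_n),H_2(M_n)\rangle=2n\Z .
\end{equation}

\medskip

\noindent\emph{Homeomorphisms.} Let $X_n\subset M_n$ be the union of $N$ and the handles $a,b,c$. By the same computation, $X_n$ is simply connected and $T,S$ is a basis of $H_2(X_n)$. Clearly $T\cdot T=0$. The class $T$ is also represented by the torus $\{\theta=0\}\subset\partial N$. A cycle representing $S$ crosses $\partial N$ along $\varphi_n(C)-n\varphi_n(A)$, which has degree one in $\theta$. So $T\cdot S=1$ for a suitable orientation of $T$. Finally $S\cdot S\equiv\langle c_1(J_n),S\rangle\equiv 0 \pmod 2$, because $c_1$ reduces to $w_2$. In the basis $T,\ S-\frac12(S\cdot S)T$ the intersection form of $X_n$ is therefore
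\[
\left(\begin{array}{cc}0&1\\1&0\end{array}\right)
\]
for every $n$. The $X_n$ have a common boundary $Y'\subset V$. It is connected, and $H_1(Y')$ is the cokernel of this matrix, so $Y'$ is a homology sphere. We use the relative form of Freedman's theorem (\cite{f}; \cite[Theorem 0.7 and Proposition 0.8]{b}).

\begin{quote}
\textbf{(F)} \emph{Let $X,X'$ be compact, oriented, simply connected smooth $4$-manifolds with isomorphic intersection forms, each bounded by an integral homology sphere. Then every orientation-preserving diffeomorphism $\partial X\to\partial X'$ extends to a homeomorphism $X\to X'$.}
\end{quote}

\noindent Thus the identity of $Y'$ extends to a homeomorphism $X_m\to X_n$. Extending by the identity over the handles $u_j$ gives a homeomorphism $M_m\to M_n$ which is the identity on $Y$.

\medskip

\noindent\emph{Diffeomorphisms.} Here we use the theorem of Lisca and Mati\'c (\cite[Theorem 1.2]{lm}; another proof is in \cite{p}).

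\begin{quote}
\textbf{(LM)} \emph{If two Stein structures on a compact smooth $4$-manifold induce isotopic contact structures on its boundary, then their $\mathrm{Spin}^c$ structures are isomorphic. In particular they have the same first Chern class.}
\end{quote}

\noindent Suppose that $F:M_m\to M_n$ is a diffeomorphism which is the identity on $Y$. The Stein structures $J_m$ and $F^*J_n$ on $M_m$ both induce $\eta$ up to isotopy, so $c_1(J_m)=F^*c_1(J_n)$. By \eqref{div} we get $2m\Z=2n\Z$, and so $m=n$. We have proved:

\begin{Thm}\label{main}
For each $k\geq 0$, the manifolds $M_0,M_1,M_2,\dots$ are simply connected Stein fillings of one contact manifold $(Y,\eta)$, they have second Betti number $k+2$, and every two of them are exotic rel boundary. In particular, $k=1$ gives an infinite family with second Betti number $3$.
\end{Thm}

\section{Epilogue}

The epilogue of \cite{a} and the paper \cite{ay} also give examples, with $b_2=2$, which remain distinct when diffeomorphisms may move the boundary. This too follows from \eqref{div}, by an argument of Yasui \cite[Theorem 1.3]{y2} which we repeat. It uses the adjunction inequality \cite{am,lm2}: a smoothly embedded, closed, connected, oriented surface $\Sigma$ with $[\Sigma]\neq 0$ in a Stein manifold satisfies
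\[
\Sigma\cdot\Sigma+|\langle c_1,[\Sigma]\rangle|\leq 2g(\Sigma)-2 .
\]

\begin{Thm}
For each $k\geq 0$, every diffeomorphism type occurs only finitely often among the $M_n$. Hence infinitely many of them are homeomorphic and pairwise non-diffeomorphic, with no condition on boundaries or orientations.
\end{Thm}

\begin{proof}
Fix $m$, and fix connected embedded surfaces $\Sigma_1,\dots,\Sigma_{k+2}$ representing a basis of $H_2(M_m)$. If $F:M_m\to M_n$ is a diffeomorphism, the $F(\Sigma_j)$ represent a basis of $H_2(M_n)$. By \eqref{div}, one of them has $|\langle c_1(J_n),[F(\Sigma_j)]\rangle|\geq 2n$. The adjunction inequality gives
\[
2n\leq\max_j\bigl(2g(\Sigma_j)-2+|\Sigma_j\cdot\Sigma_j|\bigr),
\]
and the right side does not depend on $n$. The homeomorphisms are those of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{AEMS}

\bibitem[A]{a} S. Akbulut, \emph{Topology of multiple log transforms of $4$-manifolds}, arXiv:1205.0714.

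\bibitem[AAPY]{aapy} S. Akbulut, A. Akhmedov, B. D. Park and E. Z. Y{\i}ld{\i}z, \emph{Homotopy four-spheres I. Stein splittings and torus surgeries}, arXiv:2612.37055.

\bibitem[AM]{am} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. 21 (1997), 47--53.

\bibitem[AY]{ay} S. Akbulut and K. Yasui, \emph{Infinitely many small exotic Stein fillings}, J. Symplectic Geom. 12 (2014), 673--684; arXiv:1208.1053.

\bibitem[AEMS]{aems} A. Akhmedov, J. Etnyre, T. Mark and I. Smith, \emph{A note on Stein fillings of contact manifolds}, Math. Res. Lett. 15 (2008), 1127--1132.

\bibitem[B]{b} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

\bibitem[E]{e} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990), 29--46.

\bibitem[EP]{ep} Y. Eliashberg and L. Polterovich, \emph{New applications of Luttinger's surgery}, Comment. Math. Helv. 69 (1994), 512--522.

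\bibitem[F]{f} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[G]{g} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

\bibitem[LM1]{lm} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997), 509--525.

\bibitem[LM2]{lm2} P. Lisca and G. Mati\'c, \emph{Stein $4$-manifolds with boundary and contact structures}, Topology Appl. 88 (1998), 55--66.

\bibitem[N]{n} K. Nakamura, \emph{Torus surgeries on knot traces}, arXiv:2503.20684.

\bibitem[P]{p} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004), 547--561.

\bibitem[T]{t} Y. Teng, \emph{Infinite order corks that admit Stein structures}, arXiv:2608.17462.

\bibitem[Wei]{w} A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991), 241--251.

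\bibitem[Wen]{we} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\bibitem[Y1]{y1} K. Yasui, \emph{Partial twists and exotic Stein fillings}, arXiv:1406.0050.

\bibitem[Y2]{y2} K. Yasui, \emph{Contact $5$-manifolds and smooth structures on Stein $4$-manifolds}, arXiv:1604.03460.

\end{thebibliography}

\end{document}
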